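# The exact rate in the central limit theorem for Diophantine approximants, and an almost sure invariance principle

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $m,n\ge1$ with $d=m+n\ge3$, a norm $\|\cdot\|$ on $\mathbb R^n$, constants $\vartheta_1,\dots,\vartheta_m>0$, and weights $w_1,\dots,w_m>0$ with $\sum w_i=n$. For $u\in[0,1)^{m\times n}$ with rows $u_i$, let $\Delta_T(u)$ be the number of $(\mathbf p,\mathbf q)\in\mathbb Z^m\times\mathbb Z^n$ with $0<\|\mathbf q\|<T$ and
$$|p_i+u_i\cdot \mathbf q|<\vartheta_i\|\mathbf q\|^{-w_i}\qquad(1\le i\le m).\tag{1}$$
Let $\mathbb P$ be Lebesgue measure in $u$, and let $\Phi$ be the standard normal distribution function. Put
$$c=2^m\vartheta_1\cdots\vartheta_m\,n\operatorname{vol}\{\|y\|\le1\},\qquad \sigma^2=2c\Big(\frac{2\zeta(d-1)}{\zeta(d)}-1\Big),$$
$$\mathcal D(T)=\sup_{y\in\mathbb R}\Big|\mathbb P\Big(\frac{\Delta_T-c\log T}{\sigma\sqrt{\log T}}\le y\Big)-\Phi(y)\Big|.$$

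### Previous results

Schmidt [Sc] proved that $\Delta_T=c\log T+O_{u,\varepsilon}((\log T)^{1/2+\varepsilon})$ for almost every $u$. Dolgopyat, Fayad and Vinogradov [DFV] proved the central limit theorem $\mathcal D(T)\to0$ for equal weights. Björklund and Gorodnik [BG] proved it for all weights when $m\ge2$. The case $m=n=1$, excluded here, needs a different normalisation [F].

Later work treats other counting functions: congruence conditions and shifts [AG], fixed non-Liouville shifts [ADG], and multiplicative approximation [BFG]. Li [Li] proves an invariance principle in distribution when a uniformly random shift is added to (1).

For regular observables under the invariant measure, there are invariance principles [LB] and, for related systems, Berry–Esseen bounds [LP]. These do not apply to $\Delta_T$, where the observable is discontinuous and heavy-tailed and the initial measure is singular. To my knowledge, no rate for $\mathcal D(T)$ and no law of the iterated logarithm for $\Delta_T$ has been proved for $d\ge3$, even with equal weights.

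### New results

**Theorem A.** For all sufficiently large $T$,
$$\mathcal D(T)\asymp\frac1{\sqrt{\log T}}\quad\text{if }d\ge4,\qquad\qquad \mathcal D(T)\asymp\frac{\log\log T}{\sqrt{\log T}}\quad\text{if }d=3 .$$

**Theorem B.** Let $\varepsilon>0$. On an extension of the probability space there is a standard Brownian motion $B$ such that, almost surely,
$$\Delta_T=c\log T+\sigma B(\log T)+O\big((\log T)^{\max(1/d,\,1/4)+\varepsilon}\big).$$

Theorem B implies the functional central limit theorem and Strassen's functional law of the iterated logarithm. In particular it gives the exact size of Schmidt's error term.

**Corollary C.** For almost every $u$ and each choice of sign,
$$\limsup_{T\to\infty}\ \pm\frac{\Delta_T(u)-c\log T}{\sqrt{2\log T\,\log\log\log T}}=\sigma .$$

The exponent in Theorem B is optimal, up to $\varepsilon$, for $d=3,4$. To see this, put $R=(\log\|\mathbf q\|)^{1/d}$. By the weighted Khintchine–Groshev theorem [Sc], the system (1) with $\vartheta_iR^{-1-w_i}$ in place of $\vartheta_i$ has infinitely many solutions almost surely. The first $\lfloor R\rfloor$ multiples of such a solution satisfy (1). So $\Delta_{3T}-\Delta_T\gg(\log T)^{1/d}$ along a sequence $T\to\infty$, while the corresponding Brownian increments are $O(\log\log T)$. I do not claim optimality for $d\ge5$.

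### Method

We condition on the binary digits of $u$, in the spirit of [LB, DFV]. We then derive a recursion for the characteristic function from Tikhomirov's telescoping identity [T], using blocks of geometrically growing length. This controls only low frequencies.

The main new step (Section 5) handles the other frequencies. Oscillation of the distribution at scale $\tau$ is removed by the last $\tau^3$ summands, with an error proportional to the concentration function of the whole sum. This replaces the induction on the number of summands used for bounded variables in [Ri, LP].

Throughout, $C,\delta>0$ and implied constants depend only on the fixed data and on auxiliary choices that we fix. They may change from line to line. Time indices are integers.

## 2. The space of lattices

Let $\mu$ be the invariant probability measure on the space $\mathcal X$ of unimodular lattices in $\mathbb R^d$. Put
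$$a=\operatorname{diag}(e^{w_1},\dots,e^{w_m},e^{-1},\dots,e^{-1}),\qquad h(v)=\begin{pmatrix}I_m&v\\0&I_n\end{pmatrix},$$
$$\Omega=\{(x,y):1\le\|y\|<e,\ |x_i|<\vartheta_i\|y\|^{-w_i}\text{ for all }i\}.$$
Then $\operatorname{vol}\Omega=c$. Define
$$f(\Lambda)=\#(\Lambda\cap\Omega),\qquad f_s=f\circ a^s,\qquad X_s(u)=f_s(h(u)\mathbb Z^d),\qquad S_N=\sum_{0\le s<N}(X_s-c).$$
Thus $X_s$ counts the solutions of (1) with $e^s\le\|\mathbf q\|<e^{s+1}$. For $N=\lfloor\log T\rfloor$ we have
$$S_N-C\le\Delta_T-c\log T\le S_{N+1}+C.\tag{2}$$

We use three known facts.

**Mean values** [Si, Ro]. For bounded Borel sets $E,E'\subset\mathbb R^d\setminus\{0\}$, the $\mu$-mean of $\#(\Lambda\cap E)$ is $\operatorname{vol}E$, and
$$\operatorname{Cov}_\mu\big(\#(\Lambda\cap E),\#(\Lambda\cap E')\big)=\sum_{j\ge1,\ j'\ne0,\ \gcd(j,j')=1}\operatorname{vol}(j^{-1}E\cap j'^{-1}E').\tag{3}$$

**Height.** Let $\alpha(\Lambda)\ge1$ be the largest reciprocal covolume of a nonzero subgroup of $\Lambda$. It satisfies $\alpha(g\Lambda)\le\|g^{-1}\|^d\alpha(\Lambda)$. By Minkowski's second theorem, $\Lambda$ has $O(R^d+R^{d-1}\alpha(\Lambda))$ vectors of length at most $R$, for $R\ge1$. In particular $f\ll\alpha$. Moreover,
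$$\alpha\in L^p(\mu)\quad(p<d),\qquad \mu(\alpha>t)\ll t^{-3}.\tag{4}$$
The first statement is [EMM, Lemma 3.10], and it implies the second when $d\ge4$. For $d=3$, the second follows from the mean value formula applied to short vectors of $\Lambda$ and of its dual.

**Effective equidistribution** [KM, KMi]. There is $k_0$ with the following property. Let $\omega$ be smooth and supported in $[-1,2]^{m\times n}$, let $\phi$ be smooth on $\mathcal X$ with bounded derivatives, and let $t\ge C\log(2\alpha(\Lambda))$. Then
$$\Big|\int\omega(v)\phi(a^th(v)\Lambda)\,dv-\mu(\phi)\int\omega\Big|\ll e^{-\delta t}\|\omega\|_{C^{k_0}}\|\phi\|_{C^{k_0}}.\tag{5}$$
This is property (EEP), established for weighted flows in [KMi] following [KM]. It is stated there in terms of the injectivity radius, which is $\gg\alpha^{-d}$ by [KM, Proposition 3.5]. The restriction there that $\omega$ be supported in a unit ball is removed by a partition of unity.

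**Lemma 1.** Let $v$ be uniform on a box $\prod[0,b_{ij})$ with $\frac12<b_{ij}\le1$. Let $\Lambda\in\mathcal X$, $t\ge0$ and $\Lambda'=a^th(v)\Lambda$.

(a) $\mathbb Ef(\Lambda')\ll1+e^{-t}\alpha(\Lambda)$.

(b) $\mathbb P(\alpha(\Lambda')>L)\ll L^{-3}+\alpha(\Lambda)e^{-\delta t}$.

(c) If $V$ is any function of $f_0,\dots,f_b$ with $|V|\le1$, then $|\mathbb EV(\Lambda')-\mu(V)|\ll\alpha(\Lambda)e^{Cb-\delta t}$.

*Proof.* (a) A vector $(x,y)\in\Lambda$ contributes to $f(\Lambda')$ exactly when $e^t\le\|y\|<e^{t+1}$ and $|x_i+v_i\cdot y|<\vartheta_i\|y\|^{-w_i}$ for all $i$. This has probability $\ll\prod_i e^{-(1+w_i)t}=e^{-dt}$. It is impossible unless the vector has length $O(e^t)$, and there are $O(e^{dt}+e^{(d-1)t}\alpha(\Lambda))$ such vectors.

For the other parts, approximate the indicator of the box in $L^1$ by smooth functions. Then (5) gives
$$|\mathbb E\phi(\Lambda')-\mu(\phi)|\ll\alpha(\Lambda)e^{-\delta t}\|\phi\|_{C^{k_0}}.\tag{6}$$
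This holds for all $t\ge0$, because for small $\delta$ it is trivial when $t<C\log(2\alpha(\Lambda))$.

(b) Convolve $1_{\alpha>L/2}$ with a fixed bump function on $\mathrm{SL}_d(\mathbb R)$ of small support. The result $\phi$ satisfies $1_{\alpha>L}\le\phi\le1_{\alpha>L/4}$ and $\|\phi\|_{C^{k_0}}\ll1$. Apply (4) and (6).

(c) We may assume $V$ is real. For $\epsilon<1$, the $\epsilon$-neighbourhood of $\partial\Omega$ has volume $O(\epsilon)$. Conjugation by $a^s$ expands by at most $e^{Cs}$. By the mean value formula, there is therefore a set $E$ with $\mu(E)\ll e^{Cb}\epsilon$ such that $V(g\Gamma)=V(\Gamma)$ whenever $\Gamma\in\mathcal X\setminus E$ and $g$ is $\epsilon$-close to the identity.

Convolving $V\pm2\cdot1_E$ with a bump function of radius $\epsilon$ gives $\phi^-\le V\le\phi^+$, with $\mu(\phi^+-\phi^-)\ll e^{Cb}\epsilon$ and $\|\phi^\pm\|_{C^{k_0}}\ll\epsilon^{-C}$. Apply (6) with $\epsilon=e^{-\delta't}$ for a small $\delta'>0$. ∎

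## 3. Conditioning on digits

Partition $[0,1)^{m\times n}$ into congruent half-open dyadic boxes, called *$k$-cells*, whose sides in row $i$ have length in $(\frac12e^{-(1+w_i)k},e^{-(1+w_i)k}]$. These partitions are nested, and the partition for $k=0$ is trivial. Write $\mathbb E_k$ and $\mathbb P_k$ for conditioning on the $k$-cell of $u$.

Let $u^{(k)}$ be the lower corner of that cell. Put $\Lambda^{(k)}=a^kh(u^{(k)})\mathbb Z^d$ and $A_k=\alpha(\Lambda^{(k)})$. Given the $k$-cell,
$$a^kh(u)\mathbb Z^d=h(v)\Lambda^{(k)},$$
with $v$ distributed as in Lemma 1. So that lemma applies under $\mathbb P_k$, and $A_k\asymp\alpha(a^kh(u)\mathbb Z^d)$.

For a pair $(\mathbf p,\mathbf q)$, the set of $u$ satisfying (1) is an intersection of $2m$ half-spaces. Say that the pair *cuts* a cell if this set meets the cell but does not contain it. In that case one of the $2m$ bounding hyperplanes meets the cell. In the coordinates $v$ of a $k$-cell, the $l$-cells have diameter $O(e^{-(l-k)})$. Hence, for any pair and $l\ge k$,
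$$\mathbb P_k(\text{the pair cuts the $l$-cell of }u)\ll e^{-(l-k)}.\tag{7}$$
This probability is zero unless the pair cuts the $k$-cell.

Let $X_s^+$ count the pairs with $e^s\le\|\mathbf q\|<e^{s+1}$ that satisfy (1) somewhere on the $s$-cell of $u$. Such pairs satisfy (1) at $u$ itself with larger fixed constants $\vartheta_i$. So Lemma 1(a), with these constants, gives
$$X_s\le X_s^+\ll A_s,\qquad\mathbb E_kX_s^+\ll A_k\quad(s\ge k).\tag{8}$$

Define
$$H_k=A_k+\#\{(\mathbf p,\mathbf q):1\le\|\mathbf q\|<e^k,\text{ the pair cuts the $k$-cell of }u\},$$
so that $H_0=1$. Let $\mathcal C(j,l)$ be the event that some pair with $1\le\|\mathbf q\|<e^j$ cuts the $l$-cell of $u$. Outside this event, $X_0,\dots,X_{j-1}$ are constant on that cell.

**Lemma 2.** (a) For $k\le j\le l$, we have $\mathbb P_k(\mathcal C(j,l))\ll H_ke^{-(l-j)}$.

(b) For $t\ge1$, we have $\mathbb P_k(H_{k+t}>L)\ll t^4L^{-3}+H_ke^{-\delta t}$.

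(c) There is an integer $K\ge1$ with the following property. Let $j\ge k$, $b\ge0$ and $t\ge Kb$. Let $U$ be a function of $X_0,\dots,X_{j-1}$ and let $V=\Psi(X_{j+t},\dots,X_{j+t+b})$, with $|U|,|\Psi|\le1$. Put $\bar V=\mu(\Psi(f_0,\dots,f_b))$. Then
$$|\mathbb E_k(UV)-\bar V\,\mathbb E_kU|\ll H_ke^{-\delta t}.$$
The same holds under $\mu$, with $f_s$ in place of $X_s$ and $1$ in place of $H_k$.

*Proof.* (a) By (7), the pairs with $\|\mathbf q\|<e^k$ contribute $O(H_ke^{-(l-k)})$. For $k\le s<j$, the pairs with $e^s\le\|\mathbf q\|<e^{s+1}$ contribute $O(e^{-(l-s)}\mathbb E_kX_s^+)$. Sum over $s$ using (8).

(b) Put $j=k+\lceil t/2\rceil$ and $l=k+t$. Outside $\mathcal C(j,l)$,
$$H_l\le A_l+\sum_{j\le s<l}X_s^+\ll t\max_{j\le s\le l}A_s.$$
Apply (a) and Lemma 1(b).

(c) Put $l=j+\lceil t/2\rceil$. Since $U=\mathbb E_lU$ outside $\mathcal C(j,l)$, the left side is at most
$$4\mathbb P_k(\mathcal C(j,l))+\mathbb E_k|\mathbb E_lV-\bar V|.$$
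The first term is bounded by (a). Lemma 1(c) gives $|\mathbb E_lV-\bar V|\ll\min(1,A_le^{Cb-\delta t/2})$. If $A_l\le e^{\delta t/4}$ and $K\ge8C/\delta$, this is $O(e^{-\delta t/8})$. Lemma 1(b) bounds $\mathbb P_k(A_l>e^{\delta t/4})$.

For the statement under $\mu$, take $k=0$, shift all times to $+\infty$, and use Lemma 1(c). ∎

**Lemma 3.** We have $\mathbb ES_N=O(1)$, $\mathbb E|S_N|\ll N$ and $\mathbb ES_N^2\ll N^3$.

Bounds of this kind are in [BG]. We include a short proof.

*Proof.* Let $Z_{\mathbf q}$ be the number of $\mathbf p$ satisfying (1). Then $\mathbb EZ_{\mathbf q}=2^m\vartheta_1\cdots\vartheta_m\|\mathbf q\|^{-n}$. Comparing the sum over $\mathbf q$ with an integral gives the first claim, and the second follows. For the third, it suffices to show $\mathbb EX_s^2\ll s$ for large $s$.

If $\mathbf q,\mathbf q'$ are linearly independent, then $Z_{\mathbf q},Z_{\mathbf q'}$ are independent, so these pairs contribute $O(1)$. Otherwise $\mathbf q=j\mathbf q_0$ and $\mathbf q'=j'\mathbf q_0$, where $\mathbf q_0\in\mathbb Z^n$, $\gcd(j,j')=1$ and $1\le j\asymp|j'|\ll e^s$. Given $u_i\cdot\mathbf q$ modulo $1$, the value $u_i\cdot\mathbf q'$ is uniform on a coset of $j^{-1}\mathbb Z/\mathbb Z$. Hence
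$$\mathbb EZ_{\mathbf q}Z_{\mathbf q'}\ll\prod_ie^{-w_is}(e^{-w_is}+j^{-1})\ll e^{-ns}j^{-1}.$$
For each $j$ there are $O(j(e^s/j)^n)$ choices of $(j',\mathbf q_0)$. The total is $\ll\sum_{j\ll e^s}j^{-n}\ll s$. ∎

For $L\ge1$, put $f^L=\min(f,L)$. Write $\xi_s=f_s-c$ and $\xi_s^L=f^L\circ a^s-\mu(f^L)$.

**Lemma 4.** Let $k\in\{2,3\}$ and $s_1\le\dots\le s_k$. Then
$$|\mu(\xi^L_{s_1}\cdots\xi^L_{s_k})|\ll L^3e^{-\delta(s_k-s_1)}.$$
If $k<d$, then $|\mu(\xi_{s_1}\cdots\xi_{s_k})|\ll e^{-\delta(s_k-s_1)}$. Finally, $\sum_{s\in\mathbb Z}\mu(\xi_0\xi_s)=\sigma^2$.

*Proof.* Use Lemma 2(c) under $\mu$. The case $k=2$ is immediate. For $k=3$, split off the first factor if $s_2-s_1>K(s_3-s_2)$, and the last factor otherwise. The gap used is at least $(s_3-s_1)/(K+1)$.

If $k<d$, then $\|f-f^L\|_k\ll L^{-\delta}$ by (4). The second bound follows from Hölder's inequality on taking $L=e^{\delta'(s_k-s_1)}$ with $\delta'$ small.

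The sets $a^{-s}\Omega$ tile $\Omega_\infty=\{y\ne0,\ |x_i|<\vartheta_i\|y\|^{-w_i}\}$, and $\operatorname{vol}(j^{-1}\Omega\cap j'^{-1}\Omega_\infty)=c\max(j,|j'|)^{-d}$. So, as in [BG], formula (3) gives
$$\sum_s\mu(\xi_0\xi_s)=\frac{2c}{\zeta(d)}\sum_{j,j'\ge1}\max(j,j')^{-d}=\sigma^2.\qquad∎$$

## 4. Low frequencies

**Proposition 5.** Let $r$ be a sufficiently large integer and $r^{-2}\le|\theta|\le r^{-1/4}$. For every $k\ge0$, on the event $\{H_k\le r^4\}$,
$$|\mathbb E_ke^{\mathrm i\theta S_{k+r}}|\ll e^{-\sigma^2\theta^2r/4}+r^{-7}.\tag{9}$$
Moreover,
$$|\mathbb Ee^{\mathrm i\theta S_r}-e^{r\gamma}|\ll(|\theta|+r|\theta|^3)e^{-\sigma^2\theta^2r/4}+r^{-7},\tag{10}$$
where $\gamma=\gamma(r,\theta)$ satisfies
$$\gamma=-\tfrac12\sigma^2\theta^2-\mathrm i\kappa\theta^3+O(|\theta|^3).\tag{11}$$
Here $\kappa=0$ if $d\ge4$. If $d=3$, then $\kappa=\kappa(r,\theta)$ is positive and $\kappa\asymp\log r$.

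*Proof.* Put $\ell=\lceil\log^2r\rceil$, $\ell_0=0$ and $\ell_j=(K+1)^{j-1}\ell$ for $1\le j\le49$. Write $\ell_*=\ell_{49}\asymp\ell$. Then
$$\ell_{j+1}-\ell_j\ge\max(\ell,K\ell_j).\tag{12}$$
Call a quantity *negligible* if it is $O_A(r^{-A})$ for every $A$. For example, $r^Ce^{-\delta\ell}$ is negligible.

**Step 1: a recursion.** Let $t\ge k+\ell_*$. Put $Z_s=e^{\mathrm i\theta S_s}$, $\varphi_s=\mathbb E_kZ_s$, and
$$g_0=e^{\mathrm i\theta(X_t-c)}-1,\qquad g_j=\exp\Big(\mathrm i\theta\sum_{t-\ell_j\le s<t-\ell_{j-1}}(X_s-c)\Big)-1\quad(j\ge1).$$
Since $Z_{t-\ell_{j-1}}=Z_{t-\ell_j}(1+g_j)$, we have
$$Z_{t+1}-Z_t=\sum_{j=0}^{47}Z_{t-\ell_{j+1}}\,g_0\cdots g_j+Z_{t-\ell_{48}}\,g_0\cdots g_{48}.\tag{13}$$

Under $\mu$, interpret $g_j$ with $f_s$ in place of $X_s$. Put $\gamma_j=\mu(g_0\cdots g_j)$ and $\gamma=\sum_{j=0}^{47}\gamma_j$. These numbers do not depend on $t$.

We have $\mu(|g_j|^2)\ll\ell^2\theta^2$. Following Heinrich [H], separate the even and odd indices in $g_0\cdots g_j$ by Cauchy–Schwarz. In each of the two resulting products, Lemma 2(c) and (12) let us split off the factors $|g_i|^2$ one at a time, largest index first, with negligible error. Thus
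$$\mu(|g_0\cdots g_j|)\ll(\ell|\theta|)^{j+1}\qquad(j\le48).\tag{14}$$
Also $|\gamma_0|\ll\theta^2$, because $\mu(\xi_0)=0$. So $\sum|\gamma_j|\ll\ell^2\theta^2$.

Apply Lemma 2(c) to each term of the sum in (13), which (12) permits. Apply it also to $|g_0\cdots g_{48}|$, with $U=1$. Since $(\ell|\theta|)^{49}\ll r^{-12}$, we obtain
$$\varphi_{t+1}-\varphi_t=\sum_{j=0}^{47}\gamma_j\varphi_{t-\ell_{j+1}}+O(r^{-12})\qquad(t\ge k+\ell_*).\tag{15}$$

**Step 2: expansion of $\gamma$.** Work under $\mu$ with $t=0$. Write $g_0=e^{\mathrm ix}-1$, $g_1=e^{\mathrm iy}-1$ and $g_2=e^{\mathrm iz}-1$, where $x,y,z$ are $\theta$ times the corresponding sums of the $\xi_s$. By (14), $\gamma=\mu(G)+O(|\theta|^3)$, where
$$G=(e^{\mathrm ix}-1)\big(1+(e^{\mathrm iy}-1)e^{\mathrm iz}\big).$$

The quadratic Taylor polynomial of $G$ is $G_2=\mathrm ix-x^2/2-xy$. By Lemma 4, $\mu(G_2)=-\sigma^2\theta^2/2$ up to a negligible error. The cubic term is
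$$-\mathrm i\big(\tfrac16x^3+\tfrac12x^2y+\tfrac12xy^2+xyz\big)=-\mathrm i\theta^3P,\qquad P=\sum_{0\le j\le j'\le\ell_2}\omega_{jj'}\,\xi_0\xi_{-j}\xi_{-j'},$$
with $0\le\omega_{jj'}\le1$ and $\omega_{00}=1/6$.

Put $W=\sum_{0\le j\le\ell_2}(f_{-j}+c)$ and $L=1/|\theta|$, so that $|x|+|y|+|z|\le W/L$. Then
$$|G-G_2+\mathrm i\theta^3P|\ll\theta^4|\xi_0|W^3\ \text{ if }W\le L,\qquad|G-G_2|\ll\theta^2|\xi_0|W\ \text{ if }W>L.\tag{16}$$

Suppose $d\ge4$. By (16) and $|P|\le W^3$, we have $|G-G_2+\mathrm i\theta^3P|\ll|\theta W|^{7/2}$ everywhere. By (4), the mean of this bound is $O((\ell|\theta|)^{7/2})=O(|\theta|^3)$. Lemma 4 gives $\mu(P)=O(1)$. This proves (11) for $d\ge4$.

**Step 3: the case $d=3$.** Average over $h(v)$ with $v\in[0,1)^{m\times n}$. Invariance of $\mu$, Lemma 1(a) and (4) give, for $j\ge0$ and $R>0$,
$$\mu(f_0\,1_{f_{-j}>R})=\mu(f_j\,1_{f>R})\ll\mu\big((1+e^{-j}\alpha)1_{\alpha>R/C}\big)\ll R^{-3}+e^{-j}R^{-2}.$$
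Let $\nu$ be the finite measure $(f+c)\mu$, and put $L_0=\ell^7$. If $W>R\ge L_0$, then $f_{-j}>R/(4(j+1)^2)$ for some $0\le j\le\ell_2$. Hence
$$\nu(W>R)\ll\ell^7R^{-3}+R^{-2}\ll R^{-2}\qquad(R\ge L_0).\tag{17}$$
It follows that $\nu(W^31_{W\le L})\ll L$ and $\nu(W1_{W>L})\ll1/L$. So (16) gives (11) with
$$\kappa=\mu(P\,1_{W\le L}).$$
It remains to show that $\kappa\asymp\log L$, since $\log L\asymp\log r$.

Let $P_0$ be obtained from $P$ by replacing each $f_s$ with $\min(f_s,L_0)$. By (4),
$$c-\mu(f^{L_0})\ll L_0^{-2},\qquad\|f-f^{L_0}\|_2\ll L_0^{-1/2},\qquad\|f^{L_0}\|_3^3\ll\log L_0.\tag{18}$$
Lemma 4 and Hölder's inequality therefore give
$$|\mu(P_0)|\ll\ell^2L_0^{-2}+\sum_{0\le j\le j'}\min(\log L_0,\,L_0^3e^{-\delta j'})\ll(\log L_0)^3.$$
Also $\mu(|P_0|1_{W>L})\ll\ell^2L_0^3L^{-2}\ll1$ by (17). Thus
$$\kappa=\mu\big((P-P_0)1_{W\le L}\big)+O\big((\log\log r)^3\big).$$

*Upper bound.* The difference $P-P_0$ vanishes unless $W>L_0$, and it is $O((f+c)W^2)$. By (17), $\nu(W^21_{L_0<W\le L})\ll\log L$. So $|\kappa|\ll\log L$.

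*Lower bound.* Expand $P-P_0$ in powers of $c$. By (18), the terms containing $c$ have total $L^1$-norm $O(\ell^2L_0^{-1/2})=O(1)$. The remaining terms are nonnegative, because $f\ge f^{L_0}\ge0$. Keeping only $j=j'=0$ gives
$$\kappa\ge\tfrac16\mu(f^31_{W\le L})-O\big((\log\log r)^3\big).$$
Moreover,
$$\mu(f^31_{W\le L})\ge\mu\big(\min(f,\sqrt L)^3\big)-L\,\nu(W>L).$$
The last term is $O(1/L)$. So it suffices to prove that $\mu(f>R)\gg R^{-3}$ for large $R$.

Choose a ball $E$ and $\epsilon>0$ such that $\lambda E\subset\Omega$ for $1\le\lambda\le1+\epsilon$. A lattice that meets $R^{-1}E$ has $f\ge\epsilon R-1$, as one sees by taking multiples. The count $\#(\Lambda\cap R^{-1}E)$ has mean $\asymp R^{-3}$ and, by (3), second moment $O(R^{-3})$. By Cauchy–Schwarz it is nonzero with probability $\gg R^{-3}$. This completes the proof of (11).

**Step 4: solving the recursion.** Put $t_0=k+2\ell_*$. For $t\ge t_0$ put $M_t=\max_{t-2\ell_*\le s\le t}|\varphi_s|$. By (15),
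$$|\varphi_t-\varphi_{t-\ell_{j+1}}|\ll\ell^3\theta^2M_t+\ell r^{-12}.$$
Inserting this into (15) gives
$$\varphi_{t+1}=(1+\gamma)\varphi_t+O(\ell^5\theta^4M_t+r^{-12})\qquad(t\ge t_0).\tag{19}$$
By (11), both $|1+\gamma|$ and $|e^\gamma|$ are at most $1-\sigma^2\theta^2/3$.

Put $\rho=1-\sigma^2\theta^2/4$ and $\beta_t=\rho^{t-t_0}+r^{-7}$. We claim that $|\varphi_t|\le\beta_t$ for all $t\ge k$. This is trivial for $t\le t_0$. Suppose it holds up to some $t\ge t_0$. Then $M_t\le\rho^{-2\ell_*}\beta_t\le2\beta_t$, and $r^{-12}\le r^{-1}\theta^2\beta_t$. So for large $r$, (19) gives $|\varphi_{t+1}|\le\rho\beta_t\le\beta_{t+1}$. This proves the claim, and hence (9).

Now take $k=0$. Iterating (19) with $M_t\le2\beta_t$ gives
$$\varphi_r=(1+\gamma)^{r-t_0}\varphi_{t_0}+O(r\ell^5\theta^4\rho^r+r^{-7}).$$
Lemma 3 gives $\varphi_{t_0}=1+O(|\theta|+\ell^3\theta^2)=1+O(|\theta|)$. Finally,
$$|(1+\gamma)^{r-t_0}-e^{r\gamma}|\ll(r\theta^4+\ell\theta^2)\rho^r.$$
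Since $\ell^5|\theta|\ll1$, these estimates prove (10). ∎

## 5. Proof of Theorem A

Fix a large $N$ and put
$$Q=\sup_y\mathbb P(S_N\in[y,y+1]).$$
Since $\mathbb E|S_N|\ll N$, we have $Q\gg1/N$.

**Lemma 6.** Let $\psi$ be a Schwartz function whose Fourier transform is supported in $\frac12\le|\theta|\le2$. For every integer $\tau\ge1$ with $\tau^3\le N/2$,
$$\sup_y\big|\mathbb E\,\psi\big((S_N-y)/\tau\big)\big|\ll_\psi\tau^{-5}Q.$$

*Proof.* For $1\le r\le N$, let
$$\mathcal G_r=\{H_s\le r^4\text{ for all }N-r\le s\le N\},$$
and let $Y_r=S_{N-r}(u^{(N-r)})$. The variable $Y_r$ depends only on the $(N-r)$-cell. Only pairs that cut this cell can change $S_{N-r}$ within it, so
$$|S_N-Y_r|\le H_{N-r}+\sum_{N-r\le s<N}(X_s+c).$$
By (8) and Markov's inequality, there is $C_1\ge1$ such that $|S_N-Y_r|\le C_1r^5$ holds

- everywhere on $\mathcal G_r$, and
- with $\mathbb P_{N-r}$-probability at least $\frac12$ on $\{H_{N-r}\le r^4\}$.

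Consider the event
$$\mathcal E_r(y)=\{H_{N-r}\le r^4,\ |Y_r-y|\le2C_1r^5\},$$
which is a union of $(N-r)$-cells. By the second property,
$$\mathbb P(\mathcal E_r(y))\le2\,\mathbb P(|S_N-y|\le3C_1r^5)\ll r^5Q.\tag{20}$$

We next show that
$$\mathbb P\big(\{S_N\in[y,y+1]\}\setminus\mathcal G_r\big)\ll r^{-2}Q\qquad(1\le r\le N/2).\tag{21}$$
The event $\{S_N\in[y,y+1]\}\cap\mathcal G_{2r}$ lies in $\mathcal E_{2r}(y)$. On $\mathcal E_{2r}(y)$, Lemma 2(b) gives
$$\mathbb P_{N-2r}(\mathcal G_r^c)\ll r\,(r^4r^{-12}+r^4e^{-\delta r})\ll r^{-7}.$$
Together with (20), this yields
$$\mathbb P\big(\{S_N\in[y,y+1]\}\cap\mathcal G_{2r}\setminus\mathcal G_r\big)\ll r^{-2}Q.$$
Sum this over the scales $r,2r,4r,\dots$, stopping at $r'\in(N/4,N/2]$. At that scale, Lemma 2(b) with $k=0$ gives $\mathbb P(\mathcal G_{r'}^c)\ll N^{-7}\ll r^{-2}Q$. This proves (21).

For bounded $\tau$, the lemma follows from the trivial bound $O(\tau Q)$. For large $\tau$, take $r=\tau^3$ and split the expectation into three parts.

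- On $\mathcal E_r(y)$, use Fourier inversion and (9) with $k=N-r$. Only frequencies $\frac1{2\tau}\le|\theta|\le\frac2\tau$ occur, so
$$|\mathbb E_{N-r}\psi((S_N-y)/\tau)|\ll e^{-\sigma^2\tau/16}+r^{-7}\ll r^{-7}.$$
By (20), this part is $O(r^{-2}Q)$.
- On $\mathcal G_r\setminus\mathcal E_r(y)$ we have $|S_N-y|\ge r^5$. Since $|\psi(x)|\ll x^{-2}$, this part is $O(\tau^2r^{-5}Q)$.
- The rest lies in $\mathcal G_r^c$. Summing (21) over unit intervals bounds this part by $O(\tau r^{-2}Q)$.

Each part is $O(\tau^{-5}Q)$. ∎

### Concentration

Fix an even smooth function $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $\eta$ be the Schwartz function with Fourier transform $\chi$. Put
$$\varphi(\theta)=\mathbb Ee^{\mathrm i\theta S_N},\qquad p_\tau(y)=\tau^{-1}\mathbb E\,\eta\big((S_N-y)/\tau\big).$$
Let $\tau$ range over powers of $2$ with $1\le\tau\le\tau_1$, where $\tau_1$ is the largest power of $2$ with $\tau_1^3\le N/2$.

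By (9) with $k=0$ and $r=N$,
$$\|p_{\tau_1}\|_\infty\le\int_{|\theta|\le2/\tau_1}|\varphi(\theta)|\,d\theta\ll N^{-1/2}.$$
Lemma 6, applied to $\eta(x)-\frac12\eta(x/2)$, gives $\|p_\tau-p_{2\tau}\|_\infty\ll\tau^{-6}Q$. Hence $\|p_\tau\|_\infty\ll N^{-1/2}+\tau^{-6}Q$.

Choose a Schwartz function $\psi_0\ge1_{[0,1]}$ whose Fourier transform is supported in $[-1,1]$. Then $\psi_0=\psi_0*\eta$, so
$$Q\le\sup_y\mathbb E\,\psi_0\big((S_N-y)/\tau\big)\le\tau\|\psi_0\|_1\|p_\tau\|_\infty\le C\tau N^{-1/2}+C\tau^{-5}Q.$$
Taking $\tau$ to be a large constant gives
$$Q\ll N^{-1/2}.\tag{22}$$

### Upper bounds

Put $I(x)=\int_x^\infty\eta$ and
$$F_\tau(y)=\int_{-\infty}^yp_\tau=\mathbb E\,I\big((S_N-y)/\tau\big).$$
The function $I-1_{(-\infty,0]}$ decays rapidly, so $|F_1(y)-\mathbb P(S_N\le y)|\ll Q$. Lemma 6, applied to $I(x)-I(x/2)$, gives $\|F_\tau-F_{2\tau}\|_\infty\ll\tau^{-5}Q$. By (22),
$$\sup_y|\mathbb P(S_N\le y)-F_{\tau_1}(y)|\ll N^{-1/2}.$$
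By Fourier inversion,
$$\Big|F_{\tau_1}(y)-\Phi\Big(\frac y{\sigma\sqrt N}\Big)\Big|\le\int\big|\chi(\tau_1\theta)\varphi(\theta)-e^{-\sigma^2N\theta^2/2}\big|\frac{d\theta}{|\theta|}.\tag{23}$$

Let $\lambda_N=1$ if $d\ge4$, and $\lambda_N=\log N$ if $d=3$. For $N^{-2}\le|\theta|\le2/\tau_1$, estimates (10) and (11) give
$$|\varphi(\theta)-e^{-\sigma^2N\theta^2/2}|\ll(|\theta|+\lambda_NN|\theta|^3)e^{-\sigma^2N\theta^2/4}+N^{-7}.$$
For $|\theta|<N^{-2}$ the left side is $O(N|\theta|)$, by Lemma 3. The Gaussian tail $|\theta|\ge1/\tau_1$ contributes $O(e^{-\delta N^{1/3}})$ to (23). So (23) is $O(\lambda_NN^{-1/2})$, and
$$\sup_y\big|\mathbb P(S_N\le y)-\Phi(y/(\sigma\sqrt N))\big|\ll\lambda_NN^{-1/2}.$$
Applying this to $N$ and $N+1$ and using (2) gives the upper bounds in Theorem A.

### Lower bounds

Since $\Delta_T$ is integer-valued, its distribution function is constant on a unit interval containing $c\log T$. The approximating Gaussian distribution function increases by $\gg(\log T)^{-1/2}$ on that interval. Hence $\mathcal D(T)\gg(\log T)^{-1/2}$.

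Now let $d=3$, $N=\lfloor\log T\rfloor$ and $Z=(\Delta_T-c\log T)/\sqrt{\log T}$. By (2) and (8), $\mathbb E|\Delta_T-c\log T-S_N|\ll1$. For $x\in[1,2]$, put $\theta=x/\sqrt{\log T}$. Then (10) and (11) give, for large $T$,
$$-\mathbb E\sin(xZ)=e^{-\sigma^2x^2/2}\sin(N\kappa\theta^3)+O(N^{-1/2})\gg\frac{\log N}{\sqrt N}.$$
Fix a smooth probability density $\omega$ supported in $[1,2]$, and put $\phi(z)=\int\omega(x)\sin(xz)\,dx$. This is an odd Schwartz function, so its mean under a centred Gaussian is zero. Integration by parts gives
$$\frac{\log N}{\sqrt N}\ll|\mathbb E\phi(Z)|\le\|\phi'\|_1\,\mathcal D(T).$$
This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

We use the classical combination of martingale approximation and Skorokhod embedding, due to Gordin and Strassen (see [HH]). Fix $2<p<\min(d,4)$ and a small $\varepsilon>0$.

Let $N$ be a large power of $2$, and put $L=N^{1/p}$ and $\ell=\lceil\log^2N\rceil$. In this section, *negligible* means $O_A(N^{-A})$ for every $A$. For $N\le s<2N$ put
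$$\tilde X_s=\min(X_s,L)-\mu(f^L).$$
By Lemma 1(c) and (4),
$$\mathbb P(X_s>L)\ll N^{-1-\delta},\qquad0\le c-\mu(f^L)\ll L^{1-p},\qquad\|\tilde X_s\|_4\ll N^{1/p-1/4}.$$
By Borel–Cantelli, almost surely $X_s=O(s^{1/p})$ and
$$S_t=\sum_{s<t}\tilde X_s+O(t^{1/p}).\tag{24}$$
Here and below, terms with small indices are set equal to zero.

### The martingale

Put $\Sigma=\sum_{N\le s<2N}\tilde X_s$, and $D_k=\mathbb E_k\Sigma-\mathbb E_{k-1}\Sigma$ for $N<k\le2N$. As $N$ runs over the powers of $2$, this defines a single martingale difference sequence.

With $\delta$ as in Lemma 2(c), let
$$\mathcal B_N=\bigcup_{N\le k\le2N}\big(\{H_k>e^{\delta\ell/2}\}\cup\mathcal C(k-\ell,k)\big).$$
By Lemma 2(a,b), this event has negligible probability. The truncated variables are bounded by a power of $N$, so $\mathcal B_N$ contributes negligibly to all moments below.

Outside $\mathcal B_N$, for $N\le k\le2N$, the variable $\tilde X_s$ is constant on the $k$-cell if $s<k-\ell$. If $s\ge k+\ell$, then $\mathbb E_k\tilde X_s$ is negligible, by Lemma 2(c). Hence
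$$\|D_k\|_4\ll\ell N^{1/p-1/4},\tag{25}$$
and, outside $\mathcal B_N$,
$$\sum_{N<k\le t}D_k=\sum_{N\le s<t}\tilde X_s+O(\ell L)\qquad(N\le t\le2N).$$
With (24) and Borel–Cantelli, this gives
$$S_t=\sum_{k\le t}D_k+O(t^{1/p}\log^2t)\quad\text{almost surely.}\tag{26}$$

### Its quadratic variation

Put $\sigma_N^2=\sum_{|s|\le\ell}\mu(\xi_0^L\xi_s^L)$. We have $\|f-f^L\|_{p/(p-1)}\ll L^{2-p}$. So Hölder's inequality and Lemma 4 give
$$\sigma_N^2=\sigma^2+O(\ell N^{2/p-1}).\tag{27}$$

Let $V_k$ be the variance of $\Sigma$ under $\mathbb P_k$. We claim that for $N\le k\le2N$,
$$V_k=\sigma_N^2(2N-k)+e_k,\qquad\|e_k\|_2\ll\ell^2N^{2/p-1/2}.\tag{28}$$
To see this, expand $V_k$ into the conditional covariances of $\tilde X_{s'}$ and $\tilde X_s$ with $s'\le s$. Outside $\mathcal B_N$ we have the following.

- If $s'<k-\ell$, the covariance is zero.
- If $s\ge\max(k,s'+1)+\ell$, it is negligible, by Lemma 2(c) with $b=0$.
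- If $s'\ge k+K\ell$ and $s-s'\le\ell$, it equals $\mu(\xi_0^L\xi_{s-s'}^L)$ up to a negligible error, by Lemma 2(c) with $U=1$.

The third case contributes $\sigma_N^2(2N-k)+O(\ell^2)$ to $V_k$. Only $O(\ell^2)$ pairs remain, and each of their conditional covariances has $L^2$-norm at most $2\|\tilde X_{s'}\|_4\|\tilde X_s\|_4$. This proves (28).

By the law of total variance, $\mathbb E_{k-1}(D_k^2+V_k)=V_{k-1}$. So the variables
$$D_k^2+V_k-V_{k-1}=D_k^2-\sigma_N^2+e_k-e_{k-1}$$
are martingale differences. By (25) and (28), their $L^2$-norms are $O(\ell^2N^{2/p-1/2})$. Doob's inequality, the bound $\max_ke_k^2\le\sum_ke_k^2$, and (27) now give
$$\Big\|\max_{N\le t\le2N}\Big|\sum_{N<k\le t}(D_k^2-\sigma^2)\Big|\Big\|_2\ll\ell^2N^{2/p}.\tag{29}$$

### Embedding

We apply Skorokhod's representation theorem for martingales [HH, Theorem A.1]. On an extension of the probability space, it provides a standard Brownian motion $B_0$ and times $\tau_k\ge0$ with these properties:

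- $\sum_{k\le t}D_k=B_0(\tau_1+\dots+\tau_t)$ for all $t$;
- the variables $\tau_k-D_k^2$ are martingale differences;
- $\mathbb E\tau_k^2\ll\mathbb ED_k^4$.

By (25) and Doob's inequality, (29) also holds with $\tau_k$ in place of $D_k^2$. Chebyshev's inequality and Borel–Cantelli along the powers of $2$ then give
$$\tau_1+\dots+\tau_t=\sigma^2t+O(t^{2/p+\varepsilon})\quad\text{almost surely.}$$
Almost surely, the increments of $B_0$ over subintervals of $[0,Ct]$ of length $O(t^{2/p+\varepsilon})$ are $O(t^{1/p+\varepsilon})$. With (26), this gives
$$S_t=B_0(\sigma^2t)+O(t^{1/p+\varepsilon})\quad\text{almost surely.}$$

Put $B(x)=\sigma^{-1}B_0(\sigma^2x)$. We pass from integer $t$ to $\log T$ using (2), the bound $X_t=O(t^{1/p})$, and the same bound on Brownian increments. Taking $p$ close to $\min(d,4)$ proves Theorem B. Corollary C follows from the law of the iterated logarithm for $B$. ∎
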